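\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\calO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Disc}{\mathrm{Disc}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\SI}{\textsc{SI}}
\newcommand{\DSCV}{\textsc{DiscVal}}
\newcommand{\ipar}[1]{\smallskip\noindent{\em #1}}
\newcommand{\bpar}[1]{\smallskip\noindent{\bf #1}}

\title{A Short Proof of the Sub-exponential Bound on Strategy Iteration
for Discounted-sum Games with Unary Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a turn-based discounted-sum game, two players move a token along the
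integer-weighted edges of a finite graph and compete over the discounted sum of
the weights. Asadi, Chatterjee, Saona, and Svoboda proved that, for every
discount factor, strategy iteration solves such a game in
$n^{\calO(W^{1/4}\sqrt n)}$ iterations, where $n$ is the number of vertices and
$W$ is the largest absolute weight. The difficulty is to keep the roots of an
integer polynomial away from~$1$. Existing proofs rely either on a theorem that
bounds the multiplicity of the root~$1$, or on estimates from transcendence
theory in terms of the Mahler measure. We give a short proof that needs neither.
It multiplies two elementary inequalities, one that weakens and one that
strengthens as the multiplicity grows, and the multiplicity cancels. The proof
gives the stronger bound $\exp(\calO(\log W+\sqrt{n\log n\log(nW)}))$, which is
$n^{\calO(\sqrt n)}$ for all polynomially bounded weights.
\end{abstract}

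\section{Introduction}

\ipar{Turn-based discounted-sum games.}
Two players share the vertices of a finite directed graph, and the owner of the
current vertex selects the next edge. The weight of the edge taken at step $t$
is multiplied by $\lambda^t$, for a discount factor $\lambda\in[0,1)$. Player~1
wants the total to be large and player~2 wants it to be
small~\cite{Shapley,ZP}.

\ipar{Strategy iteration and unary weights.}
Strategy iteration (\SI) is a classical method for computing the values of these
games. Its number of iterations is polynomial in the size of the graph and in
$1/(1-\lambda)$~\cite{HMZ}, which says little when $\lambda$ is close to~$1$.
Asadi, Chatterjee, Saona, and Svoboda~\cite{ACSS} removed the dependence on
$\lambda$: with $n$ vertices and absolute weights at most $W$, the algorithm
stops after $n^{\calO(W^{1/4}\sqrt n)}$ iterations.

\ipar{Motivation.}
Every decision of \SI\ depends on the sign, at $\lambda$, of an integer
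polynomial of degree $\calO(n)$ with small coefficients. If none of these
polynomials has a root in $[\lambda_0,1)$, then \SI\ behaves in the same way on
this whole interval, and the bound of~\cite{HMZ} at $\lambda_0$ applies. This
reduction is easy. The work lies in showing that a root below~$1$ cannot be too
close to~$1$, and the known proofs of this fact depend on carefully designed
auxiliary functions or determinants.

\ipar{Our result.}
We prove the theorem of~\cite{ACSS} without such a construction. The proof is
self-contained, has explicit constants, and replaces the dependence on $W^{1/4}$
by a logarithmic one.

\ipar{Technical contributions.}
Let $F$ be an integer polynomial of degree $N$ with coefficients polynomial in
$N$. Suppose that $F$ has a root at $1-\varepsilon$, and a root of order $k$
at~$1$. Up to logarithmic factors, we observe the following.
\begin{itemize}
\item The value of $F(x)/(1-x)^k$ at $1$ is a nonzero integer. This gives
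$\log(1/\varepsilon)\lesssim k$.
\item Between the two roots, $F$ has size about $\varepsilon^k$ at most, while a
nonzero critical value of $F$ is at least exponentially small in $N$. This gives
$\log(1/\varepsilon)\lesssim N/k$.
\end{itemize}
The product of the two estimates is $\log(1/\varepsilon)\lesssim\sqrt N$.
Earlier elementary proofs use only the first estimate, and must therefore show
that $k$ is small. The second estimate makes that step unnecessary, because a
large $k$ itself keeps the root away from~$1$.

\ipar{Related works.}
We group the closest results by method.
\begin{itemize}
\item {\em Bounding the multiplicity.}
The proof in~\cite{ACSS} shows $k=\calO(W^{1/4}\sqrt n)$ with a test polynomial
built from Chebyshev polynomials, following Borwein, Erd\'elyi, and
K\'os~\cite{BEK}. Mukherjee and Kalyanakrishnan~\cite{MK} use a sharper
multiplicity theorem of~\cite{BEK} in the one-player case, and Gaubert,
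Grand-Cl\'ement, and Katz~\cite{GGK} use it for games.

\item {\em Algebraic numbers close to $1$.}
Mignotte~\cite{Mig}, Mignotte and Waldschmidt~\cite{MW}, and
Dubickas~\cite{Dub} bound $|\alpha-1|$ from below in terms of the degree and
Mahler measure of $\alpha$; see the survey~\cite{Amo}. From the theorem of
Dubickas, \cite{GGK} derives a threshold $\lambda_0$ for which
$\log\frac1{1-\lambda_0}$ has the same order as ours, and~\cite{AGGK} refines
the polynomials involved. Thus our contribution is the proof, and the order of
the threshold is not new.

\item {\em Root separation.}
Both of our estimates have classical sources. The first is the Taylor estimate
of~\cite{BEK,ACSS}. The second uses the resultant bound on critical values that
Rump~\cite{Rump} applied to root separation; for separation in the presence of
multiple roots, see also G\"uting~\cite{Gut}. We are not aware of an earlier
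proof that combines the two to eliminate $k$.

\item {\em Lower bounds and other algorithms.}
Zhong and Ye~\cite{ZY} show that \SI\ can take
$\exp(\Omega((n/\log n)^{1/4}))$ iterations with one player and constant
weights. A recent preprint~\cite{LXF} gives a different algorithm for
discounted-sum games with polynomially many arithmetic operations. The theorem
studied here concerns \SI\ itself.
\end{itemize}

\section{Preliminaries}

We use the model and notation of~\cite{ACSS}.

\bpar{Turn-based games.}
A game is a directed graph $G=(V=V_1\sqcup V_2,E)$ with $n$ vertices and
$m\le n^2$ edges, in which every vertex $v$ has a nonempty set $E(v)$ of
successors. Player~$i$ owns $V_i$. The edges have weights $r\colon E\to\ZZ$ with
$|r|\le W$. To exclude trivial games, we assume $n\ge2$ and $W\ge1$.

\bpar{Plays and payoffs.}
A \emph{play} is an infinite walk $\omega=\langle v_0,v_1,\dots\rangle$. For
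$\lambda\in[0,1)$, its payoff is
$\Disc_\lambda(\omega)=\sum_{t\ge0}\lambda^t\,r(v_t,v_{t+1})$.

\bpar{Positional strategies.}
A strategy $\sigma$ of player~1 selects a successor $\sigma(v)\in E(v)$ at each
$v\in V_1$. A strategy $\tau$ of player~2 does the same on $V_2$. We write
$G_v^{\sigma,\tau}$ for the play from $v$ that follows both.

\bpar{Values and best responses.}
Put
\[
x^\sigma_\lambda(v)=\min_\tau\Disc_\lambda(G_v^{\sigma,\tau}),
\qquad
\val_\lambda(v)=\max_\sigma x^\sigma_\lambda(v).
\]
It is classical~\cite{Shapley} that a single $\tau$, called a \emph{best
response} to $\sigma$, attains the minimum at all vertices. Likewise a single
$\sigma$, called \emph{optimal}, attains the maximum at all vertices.

\bpar{Value problem.}
The problem \DSCV\ asks for $\val_\lambda$, given $G$, $r$, and $\lambda$.

\section{Overview of Results}

\bpar{Previous results.}
As in~\cite{ACSS}, we start from the standard bound on \SI\
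(Algorithm~\ref{alg:si}) in terms of the discount factor.

\begin{theorem}[\cite{HMZ}; in this form, see \cite{Sch,AG}]\label{thm:hmz}
Let $b=1/(1-\lambda)$. From any initial strategy, \SI\ returns an optimal
strategy after at most $m(b\ln b+1)+2$ iterations.
\end{theorem}

\noindent
Appendix~\ref{app} recalls its short proof, so that the reader can check it for
our stopping and tie-breaking conventions.

\bpar{Our result.}
We prove the main theorem of~\cite{ACSS} in the following explicit form.

\begin{theorem}[Main result]\label{thm:main}
Let
\[
h=32n^2W\cdot\exp\Bigl(2\sqrt{n\,\ln(2n)\,\ln(32n^2W)}\Bigr).
\]
For every $\lambda\in[0,1)$ and every initial strategy, \SI\ solves \DSCV\ in at
most $m(h\ln h+1)+2$ iterations. This number is
\[
\exp\Bigl(\calO\bigl(\log W+\sqrt{n\log n\log(nW)}\bigr)\Bigr),
\quad\text{and in particular}\quad
n^{\calO(W^{1/4}\sqrt n)}.
\]
\end{theorem}

\begin{remark}[Implications]
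An iteration takes polynomial time, since a best response can be found by linear
programming. Hence \SI\ runs in sub-exponential time when the weights are given
in unary. For every $W=n^{\calO(1)}$, it takes $n^{\calO(\sqrt n)}$ iterations.
\end{remark}

\ipar{Overview.}
Section~\ref{sec:roots} contains the new argument, which concerns polynomials
only. Section~\ref{sec:si} applies it to \SI, following the reduction
of~\cite{ACSS}.

\section{A bound on the roots of integer polynomials}\label{sec:roots}

\bpar{Polynomials.}
Let $\|P\|$ be the sum of the absolute values of the coefficients of $P$. This
norm is submultiplicative, and $|P'(x)|\le\deg(P)\,\|P\|$ on $[0,1]$. Throughout
this section, $N\ge2$ and $A\ge1$, and $F\in\ZZ[x]$ is a nonzero polynomial with
$\deg F\le N$ and $\|F\|\le A$.

\bpar{Our result.}
The following bound replaces the lower bound on roots in~\cite{ACSS}.

\begin{theorem}\label{thm:roots}
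Every root $\alpha\in(0,1)$ of $F$ satisfies
\[
\frac1{1-\alpha}<NA\cdot\exp\sqrt{2N\ln N\,\ln(NA)}\,.
\]
\end{theorem}

\noindent
We first recall a standard fact about critical values (cf.~\cite{Rump}), with a
proof.

\begin{lemma}\label{lem:crit}
If $\deg F\ge2$, $F'(\beta)=0$, and $F(\beta)\ne0$, then
$|F(\beta)|>(NA)^{-2N}$.
\end{lemma}

\begin{proof}
Let $F$ have degree $d$ and leading coefficient $a$. Let $R(y)\in\ZZ[y]$ be the
resultant of $F(x)-y$ and $F'(x)$. That is, $R(y)$ is the determinant of the
square matrix whose rows list the coefficients of $1,x,\dots,x^{2d-2}$ in
\[
x^i\,(F(x)-y)\quad(0\le i\le d-2)
\qquad\text{and}\qquad
x^i\,F'(x)\quad(0\le i\le d-1).
\]
The variable $y$ occurs only in the first $d-1$ diagonal entries, and the
complementary minor is triangular. So the coefficient of $y^{d-1}$ in $R$ is
$\pm(da)^d$, and $R\ne0$. Bounding the determinant by the product of the total
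norms of its rows gives
\[
\|R\|\le(A+1)^{d-1}(dA)^d<(NA)^{2N}.
\]
At $y=F(\beta)$ the matrix annihilates $(1,\beta,\dots,\beta^{2d-2})$, so
$F(\beta)$ is a nonzero root of $R$. Let $c$ be the lowest nonzero coefficient
of $R$. If $|F(\beta)|\le1$, then the equation $R(F(\beta))=0$ gives
$1\le|c|\le|F(\beta)|\,\|R\|$. Hence $|F(\beta)|\ge1/\|R\|$ in all cases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:roots}]
Put $\eta=NA(1-\alpha)$. We may assume $\eta<1$, as the claim is clear
otherwise. Write $F(x)=(1-x)^kH(x)$ with $H(1)\ne0$. An exact division by $1-x$
produces at most $N$ coefficients, each a partial sum of the previous ones.
Therefore $H\in\ZZ[x]$ and $\|H\|\le AN^k$. Since $H(\alpha)=0$, the mean value
theorem gives
\begin{equation}\label{eq:H}
|H(x)|\le N\|H\|\,(1-\alpha)\le\eta N^k
\qquad\text{for all }x\in[\alpha,1].
\end{equation}
We use~\eqref{eq:H} at two points.

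\ipar{At the point $1$.}
The number $H(1)$ is a nonzero integer, so $1\le\eta N^k$. Thus $k\ge1$ and
\begin{equation}\label{eq:one}
\ln(1/\eta)\le k\ln N.
\end{equation}

\ipar{At a critical point.}
The nonzero polynomial $F$ vanishes at both $\alpha$ and $1$. So $\deg F\ge2$,
and the maximum of $|F|$ on $[\alpha,1]$ is attained at an interior point
$\beta$, where $F'(\beta)=0$ and $F(\beta)\ne0$. By Lemma~\ref{lem:crit},
\eqref{eq:H}, and $N(1-\alpha)\le\eta<1$,
\[
(NA)^{-2N}<|F(\beta)|\le(1-\alpha)^k\,\eta N^k\le\eta^k.
\]
Thus
\begin{equation}\label{eq:two}
\ln(1/\eta)<\frac{2N\ln(NA)}{k}.
\end{equation}
Multiplying~\eqref{eq:one} and~\eqref{eq:two} gives
$\ln^2(1/\eta)<2N\ln N\,\ln(NA)$, which is the claim.
\end{proof}

\section{Analysis of the Strategy Iteration Algorithm}\label{sec:si}

We describe the plays that \SI\ compares (Section~\ref{sec:notions}), recall the
algorithm (Section~\ref{sec:alg}), and bound its number of iterations
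(Section~\ref{sec:time}).

\subsection{Basic Notions}\label{sec:notions}

\bpar{Short plays.}
Call a play $\langle v_0,v_1,\dots\rangle$ \emph{short} if there is a period
$c\in\{1,\dots,n\}$ such that $v_t=v_{t-c}$ for all $t>n$. The play
$G_u^{\sigma,\tau}$ repeats a vertex among $v_0,\dots,v_n$ and cycles from then
on, so it satisfies this identity for all $t\ge n$. Hence it is short, and it
remains short when one edge $(v,u)$ is put in front of it.

\bpar{The polynomial of a short play.}
Let $\omega$ be short with period $c$. Write $r_t=r(v_t,v_{t+1})$, and set
$r_t=0$ for $t<0$. Since $r_t=r_{t-c}$ for $t>n$,
\begin{equation}\label{eq:P}
(1-\lambda^c)\,\Disc_\lambda(\omega)
=\sum_{t=0}^n(r_t-r_{t-c})\,\lambda^t=:P(\lambda).
\end{equation}
Here $P$ is an integer polynomial with $\deg P\le n$ and
$\|P\|\le2(n+1)W\le4nW$.

\subsection{Strategy Iteration Algorithm}\label{sec:alg}

Each iteration evaluates the current strategy of player~1 against a best
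response, and then switches every vertex of player~1 to a best successor. Ties
are resolved by a fixed rule that depends only on the vertex and on its set of
maximizers, such as taking the least index. The variant that keeps the current
successor whenever it is a maximizer is also covered by our proofs.

\begin{algorithm}[ht]
\caption{Strategy iteration (\SI)}\label{alg:si}
\begin{algorithmic}[1]
\Require Game $G$, discount factor $\lambda$, player-1 strategy $\sigma^0$
\For{$j=0,1,2,\dots$}
  \State compute $x^{\sigma^j}_\lambda$ from a best response to $\sigma^j$
  \State for each $v\in V_1$, pick
  $\sigma^{j+1}(v)\in\arg\max_{u\in E(v)}
  \bigl(r(v,u)+\lambda\,x^{\sigma^j}_\lambda(u)\bigr)$
  \If{$\sigma^{j+1}=\sigma^j$}
    \Return $\sigma^j$ and $x^{\sigma^j}_\lambda$
  \EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

\subsection{Time Complexity Analysis}\label{sec:time}

Let $\lambda_0=1-1/h$, with $h$ as in Theorem~\ref{thm:main}. We show that the
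order of short plays is constant from $\lambda_0$ on, and deduce that the run of
\SI\ is constant too.

\begin{lemma}\label{lem:order}
For short plays $\omega_1$ and $\omega_2$, the sign ($-$, $0$, or $+$) of
$\Disc_\lambda(\omega_1)-\Disc_\lambda(\omega_2)$ is the same for all
$\lambda\in[\lambda_0,1)$.
\end{lemma}

\begin{proof}
Let $c_i$ and $P_i$ be the period and the polynomial of $\omega_i$.
By~\eqref{eq:P}, the difference has the sign of $F(\lambda)$, where
\[
F(x)=(1-x^{c_2})P_1(x)-(1-x^{c_1})P_2(x).
\]
We have $\deg F\le2n$ and $\|F\|\le16nW$. If $F=0$, there is nothing to prove.
Otherwise, Theorem~\ref{thm:roots} with $N=2n$ and $A=16nW$ shows that every
root $\alpha\in(0,1)$ of $F$ satisfies $1/(1-\alpha)<h$. So $F$ has no root in
$[\lambda_0,1)$.
\end{proof}

\begin{corollary}\label{cor:run}
From a given initial strategy, \SI\ produces the same sequence of strategies for
all $\lambda\in[\lambda_0,1)$.
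\end{corollary}

\begin{proof}
Fix a strategy $\sigma$, and let $\tau$ be a best response to it at $\lambda_0$.
Lemma~\ref{lem:order}, applied to the plays $G_u^{\sigma,\tau}$ and
$G_u^{\sigma,\tau'}$ for all $u$ and $\tau'$, shows that $\tau$ is a best
response at every $\lambda\in[\lambda_0,1)$. On this interval,
$r(v,u)+\lambda\,x^\sigma_\lambda(u)$ is therefore the payoff of one fixed short
play, namely the edge $(v,u)$ followed by $G_u^{\sigma,\tau}$. By
Lemma~\ref{lem:order} again, the set of maximizers at each $v\in V_1$ does not
depend on $\lambda$. Hence neither does the strategy that follows $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Corollary~\ref{cor:run}, \SI\ takes the same number of iterations at
$\lambda$ as at $\mu=\min(\lambda,\lambda_0)$. Since $1/(1-\mu)\le h$,
Theorem~\ref{thm:hmz} bounds this number by $m(h\ln h+1)+2$. The same theorem,
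applied at $\lambda$, shows that the output is correct.

As $m\le n^2$, the logarithm of the bound is
$\calO(\ln h)=\calO(\log W+\sqrt{n\log n\log(nW)})$. Finally, $\ln W\le4W^{1/4}$
gives $\log(nW)=\calO(W^{1/4}\log n)$, and so
$\ln h=\calO(W^{1/4}\sqrt n\,\log n)$.
\end{proof}

\section{Discussion and conclusion}

The sub-exponential bound on \SI\ needs no theorem on the multiplicity of the
root~$1$, and no algebraic number theory. The square root in the exponent is the
geometric mean of the two estimates~\eqref{eq:one} and~\eqref{eq:two}, each of
which comes from the fact that a nonzero integer has absolute value at
least~$1$. Determinism is used only in~\eqref{eq:P}, where it keeps the
coefficients small. With stochastic transitions the norm $A$ can be exponential
in $n$, and Theorem~\ref{thm:roots} then gives no sub-exponential bound. For
constant weights, the logarithm of the worst-case number of iterations lies
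between $\Omega((n/\log n)^{1/4})$~\cite{ZY} and $\calO(\sqrt n\log n)$. Closing
this gap is a natural next question.

\appendix
\section{The bound in terms of the discount factor}\label{app}

The argument below is the known one~\cite{Ye,HMZ,Sch,AG}.

\begin{proof}[Proof of Theorem~\ref{thm:hmz}]
For $x\in\RR^V$, let $(Tx)(v)$ be the maximum (if $v\in V_1$) or the minimum (if
$v\in V_2$) of $r(v,u)+\lambda x(u)$ over $u\in E(v)$. Define $T_\sigma$ in the
same way, but with $u=\sigma(v)$ on $V_1$. These operators are monotone
$\lambda$-contractions for $\|\cdot\|_\infty$, they satisfy $T_\sigma\le T$, and
their fixed points are $x^*=\val_\lambda$ and
$x^\sigma_\lambda$~\cite{Shapley}. Let \SI\ run without its stopping test, and
put
\[
x^j=x^{\sigma^j}_\lambda,\qquad
e_j=\|x^*-x^j\|_\infty,\qquad
\ell_j=\|x^*-T_{\sigma^j}x^*\|_\infty .
\]
We have $T_{\sigma^{j+1}}x^j=Tx^j\ge x^j$. Iterating $T_{\sigma^{j+1}}$ gives
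$x^*\ge x^{j+1}\ge Tx^j$, and so $e_{j+1}\le\lambda e_j$. Also
$x^j\le T_{\sigma^j}x^*\le x^*$ gives $\ell_j\le e_j$, and the triangle
inequality gives $e_j\le\ell_j+\lambda e_j$.

Let $s=\lfloor b\ln b\rfloor+1$, so that $\lambda^s\le\exp(-s/b)<1-\lambda$.
Whenever $e_j>0$,
\[
\ell_{j+s}\le e_{j+s}\le\lambda^se_j<(1-\lambda)e_j\le\ell_j .
\]
If $e_{ms}>0$, we obtain $m+1$ distinct positive numbers
$\ell_0>\ell_s>\dots>\ell_{ms}$. This is impossible, because a positive $\ell_j$
equals $x^*(v)-r(v,u)-\lambda x^*(u)$ for one of the $m$ edges $(v,u)$. Hence
$x^j=x^*$ for all $j\ge ms$. The strategies $\sigma^{ms+1}$ and $\sigma^{ms+2}$
are then chosen from the same sets of maximizers, so they coincide, and \SI\
stops within $ms+2$ iterations. When it stops, $Tx^j=T_{\sigma^j}x^j=x^j$, so
$x^j=x^*$ and $\sigma^j$ is optimal.
\end{proof}

\end{document}
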